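\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}

\title{\Large Near-Optimal Four-Cycle and Biclique Counting in a Single Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the single-pass space complexity of four-cycle counting in arbitrary order graph streams, up to $\operatorname{poly}(\log n,1/\eps)$ factors. For graphs with $m$ edges and $T$ four-cycles, a $(1\pm\eps)$-approximation requires $\Omega(m)$ space below a threshold $T=\Theta(m/\eps)$ and only $\tO(m/\sqrt T)$ space above it. The latter bound is optimal for any constant number of passes and previously required three.

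More generally, we count every biclique $K_{s,t}$ with $2\le s\le t$ in one pass and optimal space $\tO(m/T^{1/t})$ once $T\gg m^{s^2/(2s-1)}$. For $t\ge s(s-1)$ we determine the entire single-pass complexity, which drops from $m$ to $m/T^{1/t}$ at $T=m^{(s-1)^2/(2s-3)}$. No connected pattern other than a complete bipartite graph admits the analogous single-pass bound.
\end{abstract}

\section{Introduction}
Estimating the number of copies of a small pattern $H$ in a large graph $G$ is one of the central problems in graph streaming. The $m$ edges of $G$ arrive in adversarial order. The algorithm knows a lower bound $T$ on the number of copies and must approximate this number within a factor of $1\pm\eps$.

For four-cycles, the \emph{multi-pass} complexity was settled recently. McGregor and Vorotnikova~\cite{MV} proved a lower bound of $\Omega(m/\sqrt T)$. Improving on \cite{MV,Vor}, L\"uderssen, Neumann and Peng~\cite{LNP} matched it with a three-pass algorithm using space\footnote{The notation $\tO(\cdot)$ suppresses factors polynomial in $\log n$ and $1/\eps$, where $n$ is the number of nodes. All constants may depend on the pattern.} $\tO(m/\sqrt T)$.

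The \emph{single-pass} complexity is left open in \cite{LNP}. The best general upper bound is $\tO(m^4/T^2)$~\cite{MMPS}, which beats storing the graph only for $T\gg m^{3/2}$. There are also instances with polynomially many four-cycles on which one pass needs linear space~\cite{BC,KMPV}. Accordingly, the other single-pass algorithms assume that $T=\Omega(n^2)$, that the degrees are bounded, that the four-cycles are evenly distributed, or that an oracle is available.

Much less is known for the larger bicliques $K_{s,t}$, of which the four-cycle is the case $s=t=2$. The general bounds are $\tO(m^{st}/T^2)$ in one pass~\cite{KMSS} and $\tO(m^t/T)$ in several passes~\cite{BC,AKK,FP}.

\paragraph{Our contributions.}
We show that additional passes help in counting four-cycles only when the graph has at most about as many four-cycles as edges.

\begin{theorem}\label{thm:c4}
There are constants $c,C>0$ for which $(1\pm\eps)$-approximate four-cycle counting satisfies the following.
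\begin{enumerate}
\item[(a)] If $T\ge Cm/\eps$, a single-pass algorithm succeeds with high probability using space $\tO(m/\sqrt T)$.
\item[(b)] If $T\le cm/\eps$ and $1/m\le\eps\le1/4$, every single-pass algorithm needs space $\Omega(m)$.
\end{enumerate}
\end{theorem}

The bound in (a) is the fourth root of the previous single-pass bound. At $T=m^{3/2}$, for example, the space falls from $m$ to $m^{1/4}$. Without any promise, the same algorithm has error $\eps\cdot\#C_4+O(m)$ in space $\tO(\sqrt m)$. Part~(b) is a routine variant of a known reduction~\cite{BOV,LNP}; the new point is that this reduction is the only obstacle.

Our method applies to all bicliques. Write $\omega_r=r^2/(2r-1)$, so that $\omega_1=1$, $\omega_2=4/3$ and $\omega_3=9/5$.

\begin{theorem}\label{thm:main}
Fix $2\le s\le t$. Let $\gamma=\omega_{s-1}$ if $t\ge s(s-1)$, and $\gamma=\omega_s$ otherwise. There are constants $c,C>0$ for which $(1\pm\eps)$-approximate counting of $K_{s,t}$, with $\eps\le 1/4$, satisfies the following.
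\begin{enumerate}
\item[(a)] If $T\ge(\eps^{-1}\log n)^C\,m^{\gamma}$, a single-pass algorithm succeeds with high probability using space $\tO(m/T^{1/t})$.
\item[(b)] If $T\le cm^t$, every constant-pass algorithm needs space $\Omega(m/T^{1/t})$.
\item[(c)] If $T\le cm^{\omega_{s-1}}$, every single-pass algorithm needs space $\Omega(m)$.
\end{enumerate}
\end{theorem}

Thus one pass achieves the $t$-th root of the previous multi-pass bound, and further passes do not improve on it. For $t\ge s(s-1)$, which includes every $K_{2,t}$, the thresholds in (a) and (c) agree up to the logarithmic factors.

For $s\ge3$ and $t<s(s-1)$ we do not determine the complexity in the window $m^{\omega_{s-1}}<T<m^{\omega_s}$. The behavior there can be different: for $K_{3,3}$, the bound $m/T^{1/3}$ is unattainable in one pass up to $T=m^{3/2}$ (Proposition~\ref{prop:k33}).

Finally, the theorem does not extend to other patterns. Let $\rho(H)$ be the fractional edge cover number, so that $\rho(K_{s,t})=t$ and our space bound is $(m^\rho/T)^{1/\rho}$.

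\begin{theorem}\label{thm:only}
Let $H$ be a connected graph with at least one edge that is not complete bipartite, and let $\rho=\rho(H)$. There are constants $1\le d<\rho$ and $c>0$ such that, for $m^{\rho-1/4}\le T\le cm^\rho$, counting $H$ within a factor of $1\pm\frac14$ in one pass needs space $\Omega((m^\rho/T)^{1/d})$.
\end{theorem}

Our algorithm chooses the edges that it stores by hashing their endpoints. With a sparse recovery sketch for these edges it becomes a linear sketch, so the upper bounds also hold for streams with deletions. The lower bounds hold for insertion-only streams.

\paragraph{Technical contributions.}
We take two ideas from \cite{LNP}. The two sides of the pattern are sampled with different probabilities, for logarithmically many pairs of probabilities, and the heaviness of a substructure is compared with the probability of sampling it.

Our first new ingredient is a structure theorem. Above the thresholds, almost every biclique has a pair of probabilities for which \emph{all} of its substructures are light. In particular, the heavy edges that force the second and third pass in \cite{LNP} become irrelevant. The proof uses conditionally independent copies of nodes, as in the entropy method of Kopparty and Rossman~\cite{KR} and Szegedy~\cite{Sze}, together with the double counting of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

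Our second ingredient is an estimator that needs no heaviness oracles. Independent pilot samples assign each biclique to one pair of probabilities at random. The assignment does not have to estimate any heaviness accurately.

\paragraph{Other related work.}
For four-cycles in one pass, space $\tO(n)$ was known when $T=\Omega(n^2)$~\cite{MV}. Space $\tO(m/\sqrt T)$ was known for maximum degree $\tO(T^{1/4})$~\cite{KKP}, and for graphs whose four-cycles do not concentrate on nodes, edges or wedges~\cite{LNP2}. Chen et al.~\cite{Chen} use space $\tO(T^{1/3}+m/T^{1/3})$ given a heaviness predictor. Node sampling at several rates was used for triangles by Kallaugher and Price~\cite{KP}.

\paragraph{Outline of our paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} explains the algorithm and the proof strategy. We prove the structure theorem in Section~\ref{sec:light}, the upper bounds in Section~\ref{sec:counting} and the lower bounds in Section~\ref{sec:lower}.

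\section{Preliminaries}\label{sec:prelim}
The input is a simple graph $G=(V,E)$ with $n\ge4$ nodes. The algorithm is given $n$, an upper bound $m$ on $|E|$, and a lower bound $T\ge1$ on the number of copies of the pattern. Copies need not be induced, and logarithms are binary.

Fix $2\le s\le t$ and let $k=s+t$. We call the nodes of $K_{s,t}$ \emph{positions}. The set $P=A\cup B$ of positions consists of $s$ \emph{left} positions $A$ and $t$ \emph{right} positions $B$. For $S\subseteq P$ we always write $i=|S\cap A|$ and $j=|S\cap B|$.

An \emph{embedding} is an injective map $Q\colon P\to V$ with $Q_aQ_b\in E$ for all $a\in A$ and $b\in B$. The number $N$ of embeddings equals the number of copies times $|\mathrm{Aut}(K_{s,t})|$, so it suffices to estimate $N$. A \emph{substructure} is a map $z\colon S\to V$. Its \emph{heaviness} $N(z)$ is the number of embeddings whose restriction $Q_S$ equals $z$.

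The \emph{codegree} $c(z)$ of a tuple of nodes is its number of common neighbors. Let $(x)_t=x(x-1)\cdots(x-t+1)$. Summing over all $s$-tuples $z$ of distinct nodes gives $\sum_z(c(z))_t=N$. Since $x^t\le e^t(x)_t$ for $x\ge t$,
\begin{equation}\label{eq:codeg}
\sum_{z:\,c(z)\ge t}c(z)^t\le e^tN .
\end{equation}
The same holds with $s$ and $t$ exchanged. By H\"older's inequality, every set $Z$ of such $s$-tuples satisfies
\begin{equation}\label{eq:holder}
\sum_{z\in Z}c(z)^r=O\bigl(|Z|+|Z|^{1-r/t}N^{r/t}\bigr)\qquad(1\le r\le t).
\end{equation}
We write $\Ent$ for Shannon entropy.

\section{Algorithmic Overview and Proof Strategy}\label{sec:overview}

\subsection{Challenges for Node Sampling}
Sample nodes for the left positions with probability $p$ and for the right positions with probability $q$, and store the edges between the two samples. Our space budget allows $pq\approx N^{-1/t}$. The number of sampled embeddings has small variance if no substructure is much heavier than $Np^iq^j$. This suggests the following definition.

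\begin{definition}\label{def:light}
An embedding $Q$ is \emph{$\Lambda$-light} if there are $p,q\in(0,1]$ with $pq=N^{-1/t}$ such that $N(Q_S)\le\Lambda Np^iq^j$ for all $S\subseteq P$.
\end{definition}

Two four-cycle instances from \cite{LNP} illustrate the difficulties.

\emph{Hard instance 1: Unbalanced bicliques.} In $K_{x,y}$ the right choice is $p\approx1/x$ and $q\approx1/y$. A graph can contain many such pieces of different shapes, so $p$ and $q$ must depend on $Q$.

\emph{Hard instance 2: A heavy edge.} Join the endpoints of an edge by $T$ internally disjoint paths of length three. No four-cycle is light. However, each four-cycle has an edge of its own, and hence $T\le m$.

\subsection{Why Most Embeddings Are Light}
We divide the embeddings into a few classes on which all heaviness values are nearly constant. Lightness then becomes a system of lower bounds on the entropies of a random member of a class.

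If one side of the biclique has large codegree, we can resample nodes on the other side. A substructure that is too heavy could then be replicated, producing more than $N$ embeddings. If both codegrees are small, each side nearly determines the whole embedding, which forces $N\lesssim m^{\omega_s}$. If in addition $t\ge s(s-1)$ and an edge is heavy, then one of its endpoints is nearly determined by a single node on the other side. This improves the bound to $N\lesssim m^{\omega_{s-1}}$.

\subsection{From Light Embeddings to Counting}
We arrange the pairs $(p,q)$ in levels, halving $p$ and doubling $q$ from one level to the next. Substructures with $i>j$ become harder to sample as the level increases. We flag such a substructure when a pilot sample contains enough of its extensions, and count each embedding at the first level where one of its substructures is flagged.

When an embedding is sampled, the stored edges only reveal its flags at nearby levels. This is enough. So few substructures are flagged at much earlier levels that none of them is likely to be sampled at the current one.

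\section{Bounding the Number of Light Embeddings}\label{sec:light}

\begin{proposition}\label{prop:light}
For $\eta\in(0,1/2)$ there is $\Lambda=(\eta^{-1}\log n)^{O(1)}$ such that in every graph at most $2\eta N+W$ embeddings are not $\Lambda$-light, where $W=\Lambda m^\gamma$. For $s=t=2$ one can take $W=8m$.
\end{proposition}

We may assume $N\ge1$. Throughout this section, let
\[
\tau=\log N,\qquad \nu=\log(2m),\qquad \mu=\log(\eta^{-1}\log n).
\]
We say \emph{light} for $2^{O(\mu)}$-light.

\subsection{Types and Entropies}
Two embeddings have the same \emph{type} if their values $\lfloor\log N(Q_S)\rfloor$ agree for every $S\subseteq P$. There are at most $K=(k\log n+1)^{2^k}=2^{O(\mu)}$ types. A type is \emph{large} if it has at least $\eta N/K$ members. The other types contain at most $\eta N$ embeddings in total.

Fix a large type $\CF$, let $Q$ be uniform in $\CF$, and put $h(S)=\Ent(Q_S)$. We write $h(S\mid S')$ for the corresponding conditional entropy. Note that $h(P)\ge\tau-O(\mu)$, and that $h(ab)\le\nu$ for $a\in A$ and $b\in B$.

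\begin{lemma}\label{lem:type}
\begin{enumerate}
\item[(a)] $Q_S$ takes at most $2^{h(S)+O(\mu)}$ values, each with probability at most $2^{-h(S)+O(\mu)}$.
\item[(b)] Suppose that $x,y\ge0$ satisfy $x+y\ge\tau/t$ and $h(S)\ge ix+jy-O(\mu)$ for all $S$. Then every member of $\CF$ is light.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f=\lfloor\log N(Q_S)\rfloor$, which is constant on $\CF$. Then $Q_S$ takes at most $2^{\tau-f}$ values, each with probability at most $2^{f+1}/|\CF|$. Hence $\tau-f-O(\mu)\le h(S)\le\tau-f$, which gives (a). It also gives $N(Q_S)\le2N2^{-h(S)}$. For (b), decrease $x$ and $y$ until $x+y=\tau/t$, and take $p=2^{-x}$ and $q=2^{-y}$.
\end{proof}

Let $\Lambda_0=K\eta^{-1}\log n$. A type is \emph{thin} if all its members satisfy $c(Q_A),c(Q_B)<\Lambda_0$, and \emph{thick} otherwise.

\subsection{Thick Types}
\begin{lemma}[Folding lemma]\label{lem:thick}
Every member of a large thick type is light.
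\end{lemma}
\begin{proof}
We find $x,y\ge0$ with $sx+ty=\tau$ and $h(S)\ge ix+jy-O(\mu)$ for all $S$. Then $x+y\ge\tau/t$, and Lemma~\ref{lem:type}(b) applies.

The construction of $x$ and $y$ does not use $s\le t$, so we may assume that some member has $c(Q_B)\ge\Lambda_0$. The value $N(Q_B)=(c(Q_B))_s$ varies by less than a factor of two on $\CF$. Hence all members satisfy $c_0\le c(Q_B)\le4c_0$ for some $c_0\ge\max\{s,\Lambda_0/4\}$.

\emph{Step 1: Folds.} For $a\in A$, an \emph{$a$-fiber} is a maximal set of members of $\CF$ that agree outside $a$. The common restriction of a fiber extends to at least $c_0-s+1\ge c_0/s$ embeddings. So there are at most $sN/c_0$ fibers, and
\[
h(a\mid P\setminus a)\ge\log c_0-O(\mu).
\]
Two independent uniform members of the fiber of $Q$ coincide with probability equal to the number of fibers divided by $|\CF|$. This is $O(1/\log n)$.

For $a\in I\subseteq A$, draw $s-|I|$ independent uniform members of the $a$-fiber of $Q$. The \emph{fold} $F=F_{I,a}$ is the $s$-tuple consisting of $Q_I$ and the nodes that these members have in position $a$. All nodes of $Q_B$ are common neighbors of $F$. The entries of $F$ are distinct with probability $1-O(1/\log n)$. Put $y_F=\E[\log c(F)]$.

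\emph{Step 2: Two inequalities.} Since $h(I\cup B)\ge h(P)-(s-|I|)\log(4c_0)$, we have
\[
\Ent(F,Q_B)\ge h(I\cup B)+(s-|I|)\,h(a\mid P\setminus a)\ge\tau-O(\mu).
\]
Given $F$, each node of $Q_B$ has entropy at most $y_F$. Thus for every $J\subseteq B$,
\begin{equation}\label{eq:foldlow}
\Ent(F,Q_J)\ge\tau-(t-|J|)y_F-O(\mu).
\end{equation}
We also have
\begin{equation}\label{eq:foldup}
\Ent(F)+t\,y_F\le\tau+O(1).
\end{equation}
Indeed, conditioned on $F$ having distinct entries, Jensen's inequality bounds the left side by the logarithm of the sum in \eqref{eq:codeg}. Conditioned on the complementary event, which has probability $O(1/\log n)$, it is at most $k\log n$. Revealing which event occurs costs at most one bit.

\emph{Step 3: Choice of $x$ and $y$.} Let $F^*$ be a fold maximizing $y_F$. Set $y=\min\{y_{F^*},\tau/t\}$ and $x=(\tau-ty)/s$. By \eqref{eq:foldup}, every fold has $y_F\le y+O(1)$. Let $S=I\cup J$, with $I\subseteq A$ and $J\subseteq B$, minimize
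\[
\phi(S)=h(S)-ix-jy.
\]
It remains to show that $\phi(S)\ge-O(\mu)$.

If $I=\emptyset$, then \eqref{eq:foldlow} and \eqref{eq:foldup} give
\[
h(J)\ge\Ent(F^*,Q_J)-\Ent(F^*)\ge jy_{F^*}-O(\mu)\ge jy-O(\mu).
\]
Otherwise pick $a\in I$. Minimality of $\phi(S)$ gives $h(a\mid S\setminus a)\le x$. Each resampled node of $F=F_{I,a}$ has the same joint distribution with $Q_{S\setminus a}$ as $Q_a$ has. Therefore
\[
\Ent(F,Q_J)\le h(S)+(s-i)x=\phi(S)+\tau-(t-j)y.
\]
Comparing this with \eqref{eq:foldlow} finishes the proof.
\end{proof}

\subsection{Thin Types}
In this subsection $\CF$ is large and thin.

\begin{lemma}\label{lem:thin}
\begin{enumerate}
\item[(a)] Every set $U$ of $s$ positions on the same side has $h(U)\ge\tau-O(\mu)$.
\item[(b)] Every position $w$ has $(s-1)h(w)\le s\nu-\tau+O(\mu)$.
\item[(c)] $\tau\le\omega_s\nu+O(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Thinness gives $h(A),h(B)\ge h(P)-t\log\Lambda_0\ge\tau-O(\mu)$. For (a) it remains to treat $s<t$ and $U\subseteq B$. Let $Z$ be the set of values of $Q_U$, so that $|Z|\le N$. Every value of $Q_A$ consists of common neighbors of some $z\in Z$. By \eqref{eq:holder},
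\[
2^{h(A)}\le\sum_{z\in Z}c(z)^s=O\bigl(|Z|^{1-s/t}N^{s/t}\bigr).
\]
Hence $\log|Z|\ge\tau-O(\mu)$, and Lemma~\ref{lem:type}(a) gives (a).

For (b), take $U$ on the side opposite to $w$. Then
\begin{equation}\label{eq:star}
\tau-O(\mu)\le h(w)+\sum_{u\in U}h(u\mid w)\le h(w)+s(\nu-h(w)).
\end{equation}
By (a), some position has $h(w)\ge\tau/s-O(\mu)$. Substituting this into (b) gives (c).
\end{proof}

The next lemma shows that a node of low entropy is nearly determined by a neighbor of high entropy.

\begin{lemma}\label{lem:det}
There is a constant $C_1$ with the following property. If $w$ and $w'$ lie on opposite sides, $h(w)\le\tau/t$, and
\[
h(ww')\ge\tau/t+s(1-1/t)h(w)+C_1\mu,
\]
then $h(w\mid w')=O(1)$.
\end{lemma}
\begin{proof}
Let $X$ be the set of values of $Q_w$, and let $Z$ be the set of $s$-tuples of distinct nodes of $X$. Call a node \emph{rich} if it has $d\ge s$ neighbors in $X$. It is then a common neighbor of $(d)_s\ge d$ tuples in $Z$. So the number of pairs consisting of a node of $X$ and a rich neighbor is at most
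\[
\sum_{z\in Z}c(z)\le2^{\tau/t+s(1-1/t)h(w)+O(\mu)}.
\]
Here we used \eqref{eq:holder}, $|Z|\le2^{sh(w)+O(\mu)}$ and $sh(w)\le\tau$. By Lemma~\ref{lem:type}(a), the node $Q_{w'}$ is rich with probability at most $2^{O(\mu)-C_1\mu}$. For large $C_1$ this is at most $1/\log n$, and then $h(w\mid w')\le\log s+1$.
\end{proof}

\begin{lemma}\label{lem:edge}
There is a constant $C_2$ such that, if $t\ge s(s-1)$ and $\tau\ge\omega_{s-1}\nu+C_2\mu$, then
\begin{equation}\label{eq:edges}
h(ab)\ge\tau/t-O(\mu)\qquad\text{for all }a\in A,\ b\in B.
\end{equation}
\end{lemma}
\begin{proof}
Let $S=\{w,\bar w\}$ consist of positions on opposite sides, with $h(w)\ge h(\bar w)$. Suppose that $h(S)=\tau/t-g$, where $g$ exceeds a sufficiently large constant multiple of $\mu$.

Apply Lemma~\ref{lem:thin}(a) to a set containing $\bar w$. It yields a position $w'\ne\bar w$ on the side of $\bar w$ with
\begin{equation}\label{eq:wprime}
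h(w'\mid S)\ge\frac{\tau-h(S)}{s-1}-O(\mu).
\end{equation}
We have $h(ww')\ge h(w)+h(w'\mid S)$, $h(w)\le\tau/t$ and $s(1-1/t)\ge1$. Consequently,
\[
h(ww')-\frac\tau t-s\Bigl(1-\frac1t\Bigr)h(w)\ \ge\ \frac{(t-1)\tau}{t}\Bigl(\frac1{s-1}-\frac st\Bigr)+\frac g{s-1}-O(\mu).
\]
The first term on the right is nonnegative because $t\ge s(s-1)$. So Lemma~\ref{lem:det} applies, and $h(w\mid w')=O(1)$.

Now repeat \eqref{eq:star} with center $w'$ and a set $U$ containing $w$. The term for $w$ is $O(1)$, and we obtain
\begin{equation}\label{eq:star2}
\tau\le(s-1)\nu-(s-2)h(w')+O(\mu).
\end{equation}
Also $h(w')\ge h(w)+h(w'\mid S)-O(1)$ and $h(w)\ge h(S)/2$. For $s\ge3$, these bounds and \eqref{eq:wprime} give $h(w')\ge\tau/(s-1)-O(\mu)$. For $s=2$, the term $h(w')$ does not occur in \eqref{eq:star2}. In both cases
\[
\frac{2s-3}{s-1}\,\tau\le(s-1)\nu+O(\mu).
\]
This says $\tau\le\omega_{s-1}\nu+O(\mu)$, which is a contradiction for large $C_2$.
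\end{proof}

\begin{lemma}\label{lem:enough}
Let $t\ge s(s-1)$, and assume that $s=2$ or $\tau\ge\omega_{s-1}\nu$. If \eqref{eq:edges} holds, then every member of $\CF$ is light.
\end{lemma}
\begin{proof}
We first show that every set $U$ of $r\ge2$ positions on the same side satisfies
\begin{equation}\label{eq:side}
h(U)\ge r\tau/t-O(\mu).
\end{equation}
For $r\ge s$ this follows from Lemma~\ref{lem:thin}(a), which settles the case $s=2$. Otherwise, Lemma~\ref{lem:thin}(b) and $\nu\le\tau/\omega_{s-1}$ bound the entropy of each position by $\alpha\tau+O(\mu)$, where $\alpha=(s^2-s-1)/(s-1)^3$. Extending $U$ to $s$ positions gives $h(U)\ge(1-(s-r)\alpha)\tau-O(\mu)$. The inequality $1-(s-r)\alpha\ge r/t$ is linear in $r$. It holds at $r=s$, and it holds at $r=2$ because
\[
1-(s-2)\alpha=\frac{2s-3}{(s-1)^3}\ge\frac{2}{s(s-1)}\ge\frac2t .
\]
This proves \eqref{eq:side}.

Set $x=\min\{\tau/t,\min_{a\in A}h(a)\}$ and $y=\tau/t-x$. We check the condition of Lemma~\ref{lem:type}(b). Sets with $\max\{i,j\}\ge2$ satisfy it by \eqref{eq:side}, since $ix+jy\le\max\{i,j\}\tau/t$. Sets with $i=j=1$ satisfy it by \eqref{eq:edges}, and single left positions by the choice of $x$. For a right position $b$, either $y=0$ or $x=h(a)$ for some $a$. In the latter case $h(b)\ge h(ab)-h(a)\ge y-O(\mu)$.
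\end{proof}

\subsection{The Sharp Threshold for Four-Cycles}
For $s=t=2$, a direct count replaces Lemma~\ref{lem:edge} and avoids logarithmic losses. Here $G$ has $N/8$ four-cycles. Let $\beta=14\Lambda_0/\eta$, and call an edge \emph{heavy} if it lies in more than $\beta\sqrt N$ of them.

\begin{lemma}\label{lem:c4}
At most $8m+\eta N$ embeddings of thin types contain a heavy edge.
\end{lemma}
\begin{proof}
Let $d(v)$ be the number of heavy edges at $v$, and let $X=\{v:d(v)>0\}$. There are at most $\sqrt N/(2\beta)$ heavy edges, so $|X|\le\sum_vd(v)\le\sqrt N/\beta$. For every non-isolated node $v$, fix a neighbor $\operatorname{top}(v)$ that maximizes $d$.

Consider a four-cycle $(u,v,u',v')$, in cyclic order, in which $uv$ is heavy and both opposite pairs have codegree below $\Lambda_0$. If $\operatorname{top}(v')=u$ and $\operatorname{top}(u')=v$, then the edge $u'v'$ determines the cycle. There are at most $m$ such cycles.

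For every other cycle we can name the nodes so that $\tilde u=\operatorname{top}(v')\ne u$. Then $d(\tilde u)\ge d(u)\ge1$. Given $u$ and $\tilde u$, there are at most $c(u,\tilde u)$ choices for $v'$, then $d(u)$ choices for $v$, and then $\Lambda_0$ choices for $u'$. By Cauchy--Schwarz, the number of these cycles is at most
\[
\Lambda_0\sum_{u\ne\tilde u\in X}\sqrt{d(u)d(\tilde u)}\;c(u,\tilde u)\le\Lambda_0\frac{\sqrt N}{\beta}\Bigl(\sum_{u\ne\tilde u\in X}c(u,\tilde u)^2\Bigr)^{1/2}.
\]
Since $c^2\le2c(c-1)+1$, the last sum is at most $2N+|X|^2\le3N$. Each cycle has eight embeddings, and $8\sqrt3\,\Lambda_0/\beta\le\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
Types that are not large contribute at most $\eta N$ embeddings, and Lemma~\ref{lem:thick} handles the large thick types. Let $C$ be a large constant. If $\tau<\gamma\nu+C\mu$, then $N\le2^{O(\mu)}m^\gamma$ and there is nothing to prove. So assume otherwise. If $\gamma=\omega_s$, there is no large thin type by Lemma~\ref{lem:thin}(c). If $\gamma=\omega_{s-1}$, all members of large thin types are light by Lemmas~\ref{lem:edge} and~\ref{lem:enough}.

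For the sharper bound when $s=t=2$, consider any large thin type. Suppose that some member has no heavy edge. Then all members satisfy $N(Q_{ab})\le2\beta\sqrt N$ for all $a\in A$ and $b\in B$. This implies \eqref{eq:edges}, so Lemma~\ref{lem:enough} applies. The remaining large thin types have at most $8m+\eta N$ members in total by Lemma~\ref{lem:c4}.
\end{proof}

\section{Counting}\label{sec:counting}
Let $D=2^t$, and take $\Lambda\ge1$ and $W$ from Proposition~\ref{prop:light}. We first assume that we know an upper bound on $N$.

\begin{proposition}\label{prop:count}
Given $M=D^L$ with $L=O(\log n)$, Algorithm~\ref{alg} uses expected space $(\eta^{-1}\log n)^{O(1)}(1+m/M^{1/t})$. If $N\le M$, then with probability at least $0.95$ its output satisfies
\[
|\widehat N-N|\le301\eta M+100W.
\]
\end{proposition}

\subsection{Algorithm Description}
For each \emph{level} $\kappa\in\{0,\dots,L\}$ and each $S\subseteq P$, define
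\[
p_\kappa=2^{-\kappa},\qquad q_\kappa=2^{\kappa-L},\qquad\pi_\kappa(S)=p_\kappa^iq_\kappa^j,\qquad\theta_\kappa(S)=M\pi_\kappa(S).
\]
Call $S$, and every substructure with domain $S$, \emph{left-leaning} if $i>j$. We have $\theta_{\kappa+1}(S)=2^{j-i}\theta_\kappa(S)$. So from one level to the next, the threshold of a left-leaning set falls by a factor between $2$ and $D$. Every other threshold grows by a factor between $1$ and $D$.

Let $\lambda=D\Lambda$ and $R=\lceil C\log n\rceil$ for a large constant $C$. Choose the integer $\Delta_0$, the power of two $\Gamma$ and the integer $\Delta$, in this order, as small as possible subject to
\[
2^{\Delta_0}\ge\frac{2^kR\lambda}{\eta},\qquad
\Gamma\ge\frac{100\cdot2^kD^{\Delta_0}\lambda}{\eta^2},\qquad
2^\Delta\ge100\cdot2^k(L+1)^2R\,\Gamma^k.
\]
All three left sides are $(\eta^{-1}\log n)^{O(1)}$.

\paragraph{Samples.}
For each level $\kappa$ and position $w$ we draw node sets $V_{\kappa,r,w}$ for $r=0,\dots,R$. The \emph{pilot sets}, with $r\ge1$, contain each node with probability $\pi_\kappa(w)$. The \emph{main set}, with $r=0$, contains each node with probability $\sigma_\kappa(w)=\min\{1,\Gamma\pi_\kappa(w)\}$. Different sets are independent, and each is given by a pairwise independent hash function with an $O(\log n)$-bit seed.

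A substructure $z\colon S\to V$ is \emph{sampled at level $\kappa$} if $z_w\in V_{\kappa,0,w}$ for all $w\in S$. This has probability $\sigma_\kappa(S)=\prod_{w\in S}\sigma_\kappa(w)$.

\paragraph{Flags.}
A left-leaning substructure $z\colon S\to V$ is \emph{flagged at level $\kappa$} if, for some $r\ge1$, at least $\theta_\kappa(P)$ embeddings $Q$ satisfy
\[
Q_S=z\qquad\text{and}\qquad Q_w\in V_{\kappa,r,w}\ \text{ for all }w\notin S.
\]
For each $r$, the expected number of such embeddings is $N(z)\pi_\kappa(P\setminus S)$. Markov's inequality gives
\begin{equation}\label{eq:flag}
\Pr[z\text{ is flagged at level }\kappa]\le R\,N(z)/\theta_\kappa(S).
\end{equation}
An embedding is flagged at a level if one of its left-leaning restrictions is. Its \emph{assigned level} $\kappa(Q)$ is the first level at which it is flagged, or $L$ if there is none. Assigned levels depend only on the pilot sets.

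\begin{algorithm}[ht]
\caption{Single-Pass Biclique Counting}\label{alg}
\begin{algorithmic}[1]
\State Draw the hash functions for all sets $V_{\kappa,r,w}$
\State \textbf{Pass:} Store every edge joining some $V_{\kappa,r,a}$ and $V_{\kappa',r',b}$ with $a\in A$, $b\in B$, $|\kappa-\kappa'|\le\Delta$
\State $\widehat N\gets0$
\For{each level $\kappa$ and each embedding $Q$ sampled at level $\kappa$}
\If{$Q$ is flagged at no level in $[\kappa-\Delta,\kappa)$, and ($Q$ is flagged at $\kappa$ or $\kappa=L$)}
\State $\widehat N\gets\widehat N+1/\sigma_\kappa(P)$
\EndIf
\EndFor
\State \Return $\widehat N$
\end{algorithmic}
\end{algorithm}

\paragraph{Space.}
Every embedding inspected while processing level $\kappa$ has its nodes in the main sets of level $\kappa$ and the pilot sets of one level in $[\kappa-\Delta,\kappa]$. All its edges are therefore stored, and the loop can be evaluated by enumeration. A fixed edge joins a fixed pair of sets in Line~2 with probability at most $2\Gamma^22^{\Delta-L}$. There are $O((L+1)^2R^2)$ pairs and $2^L=M^{1/t}$, which gives the space bound.

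\subsection{Assigned Levels}
From now on assume $N\le M$. We compare $\widehat N$ with the ideal estimator
\[
Z=\sum_Q\frac{\mathbf 1[Q\text{ is sampled at level }\kappa(Q)]}{\sigma_{\kappa(Q)}(P)}.
\]
Conditioned on the pilot sets, each summand has expectation one.

\begin{lemma}\label{lem:window}
With probability at least $0.99$, we have $\widehat N=Z$.
\end{lemma}
\begin{proof}
The two values differ only if some left-leaning $z$ is sampled at a level $\kappa$ and flagged at a level $\kappa'<\kappa-\Delta$. These two events are independent. For fixed $S$, $\kappa$ and $\kappa'$, inequality \eqref{eq:flag} bounds the expected number of such $z$ by
\[
\sum_z\frac{R\,N(z)}{M\pi_{\kappa'}(S)}\,\Gamma^k\pi_\kappa(S)\le R\,\Gamma^k2^{-\Delta}.
\]
Sum over the at most $2^k(L+1)^2$ choices.
\end{proof}

In the rest of this section, light means $\Lambda$-light. Every light embedding has a \emph{home level} $\ell(Q)$, which does not depend on the samples, such that
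\begin{equation}\label{eq:home}
N(Q_S)\le\lambda\,\theta_{\ell(Q)}(S)\qquad\text{for all }S\subseteq P.
\end{equation}
To see this, take $p$ and $q$ from Definition~\ref{def:light} and let $p'=p(N/M)^{1/t}$. Then $p'q=2^{-L}$ and $Np^i\le M(p')^i$. The level $\ell=\lfloor\log(1/p')\rfloor$ satisfies $p_\ell\ge p'$ and $q_\ell\ge q/2$, which gives \eqref{eq:home}.

The next lemma shows that a light embedding is rarely assigned much too early. The one after it shows that the embeddings that are still unassigned do not concentrate on any left-leaning substructure.

\begin{lemma}\label{lem:early}
Every light $Q$ satisfies $\Pr[\kappa(Q)<\ell(Q)-\Delta_0]\le\eta$.
\end{lemma}
\begin{proof}
By \eqref{eq:flag} and \eqref{eq:home}, a left-leaning restriction of $Q$ is flagged at a level $\kappa<\ell(Q)$ with probability at most $R\lambda2^{\kappa-\ell(Q)}$. Summing over the restrictions and over $\kappa<\ell(Q)-\Delta_0$ gives at most $2^kR\lambda2^{-\Delta_0}\le\eta$.
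\end{proof}

Let $\CU_\kappa$ be the set of light embeddings that are not flagged at any level up to and including $\kappa$. Thus $\CU_{-1}$ consists of all light embeddings. We define $\theta_{-1}$ by the same formula as the other thresholds.

\begin{lemma}\label{lem:late}
With probability at least $0.99$ the following holds for all $-1\le\kappa\le L$. Every left-leaning $z\colon S\to V$ has at most $\lambda\theta_\kappa(S)$ extensions in $\CU_\kappa$.
\end{lemma}
\begin{proof}
For $\kappa=-1$ this follows from \eqref{eq:home}. For $\kappa\ge0$, condition on the pilot sets of the earlier levels, and assume that the statement holds for $\kappa-1$. Let $\CE$ be the set of extensions of $z$ in $\CU_{\kappa-1}$. We may assume $|\CE|>\lambda\theta_\kappa(S)$. We show that $z$ is then flagged at level $\kappa$ with high probability, in which case it has no extension in $\CU_\kappa$.

Since $N(z)>\lambda\theta_\kappa(S)$ and $S$ is left-leaning, \eqref{eq:home} forces $\ell(Q)<\kappa$ for every $Q\in\CE$. We claim that, for $Q\in\CE$ and $S'\supseteq S$, at most $D\lambda\theta_\kappa(S')$ members of $\CE$ agree with $Q$ on $S'$. If $S'$ is left-leaning, this follows from the statement for $\kappa-1$. Otherwise it follows from \eqref{eq:home} and $\theta_{\ell(Q)}(S')\le\theta_\kappa(S')$.

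Fix $r\ge1$, and let $Y$ count the $Q\in\CE$ with $Q_w\in V_{\kappa,r,w}$ for all $w\notin S$. Then
\[
\E[Y]=|\CE|\,\pi_\kappa(P\setminus S)>\lambda\theta_\kappa(P).
\]
Grouping pairs of embeddings by the set $S'$ on which they agree gives
\[
\E[Y^2]\le\E[Y]\sum_{S'\supseteq S}D\lambda\theta_\kappa(S')\,\pi_\kappa(P\setminus S')\le2^kD\lambda\theta_\kappa(P)\,\E[Y]\le2^kD\,\E[Y]^2.
\]
By the Paley--Zygmund inequality, $Y\ge\E[Y]/2\ge\theta_\kappa(P)$ with probability at least $1/(2^{k+2}D)$. Hence $z$ remains unflagged with probability $e^{-\Omega(R)}$. A union bound over all levels and the at most $2^kn^k$ substructures completes the proof.
\end{proof}

\subsection{Variance Analysis}
\begin{proof}[Proof of Proposition~\ref{prop:count}]
Call $Q$ \emph{regular} if it is light and $\kappa(Q)\ge\ell(Q)-\Delta_0$. By Proposition~\ref{prop:light} and Lemma~\ref{lem:early}, the expected number of irregular embeddings is at most $3\eta N+W$. Their contribution to $Z$ has the same expectation. With probability at least $0.98$, both quantities are at most $100(3\eta N+W)$.

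Now fix pilot sets for which the conclusion of Lemma~\ref{lem:late} holds. Let $\CR_\kappa\subseteq\CU_{\kappa-1}$ be the set of regular embeddings assigned to level $\kappa$. For $Q\in\CR_\kappa$ and any $S$, at most $D^{\Delta_0}\lambda\theta_\kappa(S)$ members of $\CR_\kappa$ agree with $Q$ on $S$. For left-leaning $S$ this follows from Lemma~\ref{lem:late}, as $\Delta_0\ge1$. For all other $S$ it follows from \eqref{eq:home} and $\ell(Q)\le\kappa+\Delta_0$.

If two members of $\CR_\kappa$ agree exactly on $S$, their summands in $Z$ have covariance $1/\sigma_\kappa(S)-1$. This vanishes if $\sigma_\kappa(w)=1$ for all $w\in S$, and is at most $1/(\Gamma\pi_\kappa(S))$ otherwise. Different levels are independent. So the contribution of the regular embeddings has variance at most
\[
\sum_\kappa|\CR_\kappa|\sum_{S\subseteq P}\frac{D^{\Delta_0}\lambda\theta_\kappa(S)}{\Gamma\pi_\kappa(S)}\le\frac{2^kD^{\Delta_0}\lambda NM}{\Gamma}\le\frac{\eta^2M^2}{100}.
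\]
By Chebyshev's inequality, it is within $\eta M$ of the number of regular embeddings with probability at least $0.99$. Together with Lemmas~\ref{lem:window} and~\ref{lem:late}, the failure probabilities sum to at most $0.05$.
\end{proof}

\subsection{Proof of the Upper Bounds}
\begin{proof}[Proof of Theorems~\ref{thm:c4}(a) and~\ref{thm:main}(a)]
Let $\eta$ be a small constant multiple of $\eps$, and let $M_0$ be the least power of $D$ with $M_0\ge T$. Consider all powers $M$ of $D$ from $M_0$ up to the first one that is at least $n^k$. For each of them, run $O(\log n)$ independent instances of Algorithm~\ref{alg} in the same pass. An instance that exceeds $100$ times its expected space bound stops and returns $0$. The total space is $\tO(m/T^{1/t})$.

Let $\widehat N_M$ be the median output for $M$. With high probability, the error bound of Proposition~\ref{prop:count} holds for $\widehat N_M$ for all $M\ge N$. If $T\ge800DW$, this error is at most $M/(4D)$.

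Start with the largest $M$. While $M>M_0$ and $\widehat N_M\le M/(2D)$, replace $M$ by $M/D$. Each step preserves $N\le M$. When we stop, either $M=M_0\le DT$ or $N\ge M/(4D)$. Hence the final estimate satisfies
\begin{equation}\label{eq:final}
|\widehat N_M-N|\le1204D\eta\max\{N,T\}+100W.
\end{equation}
Under the hypotheses of either theorem, $T\le N$ and $W$ is at most a small constant multiple of $\eps T$. So the error is at most $\eps N$.
\end{proof}

The derivation of \eqref{eq:final} did not use $T\le N$. Taking $T=\Theta(m)$ for four-cycles gives the guarantee without a promise that we stated after Theorem~\ref{thm:c4}.

\section{Lower Bounds}\label{sec:lower}
We use two standard facts about randomized protocols with success probability $2/3$. In \textsc{Index}, Alice has $r$ bits and sends one message to Bob, who must output a bit specified only to him. This takes $\Omega(r)$ bits~\cite{KNR}. Deciding whether two subsets of an $r$-element set intersect takes $\Omega(r)$ bits with any number of rounds~\cite{KS}. All graphs below have $O(m)$ nodes, and $m$ is sufficiently large.

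\subsection{Basic Reductions}
These reductions follow the heavy-edge argument of \cite{BOV} and the disjointness argument of \cite{MV}.

\begin{proof}[Proof of Theorem~\ref{thm:c4}(b)]
Alice encodes her bits as a subset of a matching with $\lfloor m/3\rfloor$ edges. To learn whether $uv$ is present, Bob joins $u$ and $v$ by $g=\lfloor m/9\rfloor$ internally disjoint paths of length three. He also adds a separate $K_{2,d}$ with $T'\in[T,3T]$ four-cycles. It has at most $m/3$ edges since $T\le cm^2$. The total count is $T'$ or $T'+g$. A $(1\pm\eps)$-approximation separates these values when $T\le cm/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $d=O(T^{1/t})$ with $\binom dt\ge T$, and take $\lfloor m/(sd)\rfloor$ disjoint copies of $K_{s,d}$. One copy is always present, and the others represent the ground set. For each of her elements, Alice inserts the edges at one of the $s$ left nodes of the corresponding copy. For each of his elements, Bob inserts the edges at the other $s-1$. Neither part alone contains $K_{s,t}$, so an intersection at least doubles the count.
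\end{proof}

\begin{lemma}\label{lem:gadget}
Let $H$ be connected, and let $J$ be a graph with at most $m/3$ edges and at least $T$ copies of $H$. Let $J_0\subseteq J$ be an $H$-free subgraph with $g$ edges, whose deletion destroys at least $9/10$ of the copies. Then counting $H$ within $1\pm\frac14$ in one pass needs space $\Omega(m/g)$.
\end{lemma}
\begin{proof}
Alice encodes her bits as a subset of $\lfloor m/(3g)\rfloor$ disjoint copies of $J_0$. Bob attaches the remaining edges of $J$ at the location of the copy he asks about, and adds a separate copy of $J$. If $J$ has $X$ copies of $H$, the total is either $2X$ or between $X$ and $1.1X$. The approximation separates the two cases.
\end{proof}

\subsection{Bicliques Below the Threshold}
We construct $J$ at random. Let $X_1$ count the copies of the pattern that use an edge of $J_0$, and let $X_0$ count the others. In both constructions below, $\E[X_0]\le\E[X_1]/20$. Moreover, Chernoff bounds show that the stated edge bound fails with probability smaller than any inverse polynomial. So some outcome satisfies both the edge bound and $X_1-10X_0\ge\E[X_1]/4$, and Lemma~\ref{lem:gadget} applies to it.

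\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Take sets $X$ and $Y$ of $q$ nodes each. Include each edge between them independently with probability $\delta q^{-1/(s-1)}$, where $\delta$ is a small constant. Add a node $u$ adjacent to all of $Y$, a node $v$ adjacent to all of $X$, and the edge $J_0=\{uv\}$. This bipartite graph has $O(q^{2-1/(s-1)})$ edges.

For $i,j\ge s-1$, the expected number of copies of $K_{i,j}$ between $X$ and $Y$ is
\[
\Theta\bigl(\delta^{ij}\,q^{\,s-1-(i-s+1)(j-s+1)/(s-1)}\bigr).
\]
Every $K_{s-1,t-1}$ extends by $u$ and $v$, so $\E[X_1]=\Omega(\delta^{(s-1)(t-1)}q^{s-1})$. A copy of $K_{s,t}$ that avoids $uv$ contains at most one of $u$ and $v$. It therefore comes from a $K_{i,j}$ with $i,j\ge s-1$ and $ij>(s-1)(t-1)$. Hence $\E[X_0]=O(\delta)\,\E[X_1]$. Choosing $q$ as large as the edge budget allows gives $q^{s-1}=\Theta(m^{\omega_{s-1}})$, with $g=1$.
\end{proof}

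The next proposition shows that Theorem~\ref{thm:main}(a) cannot hold with $\gamma=\omega_{s-1}$ for all bicliques. Note that $3-5\alpha/3>1-\alpha/3$ for $\alpha<3/2$.

\begin{proposition}\label{prop:k33}
For each $\alpha\in(4/3,3/2)$ there is $c>0$ such that, for $T\le cm^\alpha$, counting $K_{3,3}$ within $1\pm\frac14$ in one pass needs space $\Omega(m^{3-5\alpha/3})$.
\end{proposition}
\begin{proof}
Write $\alpha=(3+3\xi)/(3+\xi)$ with $\xi\in(3/5,1)$, and let $q$ be a large prime. Form a set $X$ by keeping each polynomial of degree at most two over $\mathbb F_q$ with probability $\delta q^{\xi-1}$. Join each polynomial in $X$ to the points of $Y=\mathbb F_q^2$ on its graph. Add a set $Y'$ of $\lfloor q^{3\xi-1}\rfloor$ nodes, and include each edge between $X$ and $Y'$ with probability $q^{-\xi}$. All choices are independent. Finally, add a node $u$ adjacent to all of $Y\cup Y'$, and let $J_0$ be the star from $u$ to $Y'$. There are $O(q^{3+\xi})$ edges.

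The copies formed by $u$, two polynomials, two points and one node of $Y'$ give $\E[X_1]=\Omega(\delta^2q^{3+3\xi})$. Two polynomials share at most two points, so a copy that avoids $J_0$ also avoids $u$. It consists of three polynomials, $j\le2$ points and $3-j$ nodes of $Y'$. Thus
\[
\E[X_0]=O\Bigl(\sum_{j=0}^2q^{2j}\,(\delta q^{2-j+\xi})^3\,q^{-(3-j)}\Bigr)=O(\delta^3q^{3+3\xi}).
\]
Choose $\delta$ small and $q^{3+\xi}=\Theta(m)$. Lemma~\ref{lem:gadget} gives the bound $\Omega(m/q^{3\xi-1})=\Omega(m^{3-5\alpha/3})$.
\end{proof}

\subsection{Other Patterns}
\begin{proof}[Proof of Theorem~\ref{thm:only}]
For $1\le y\le m^{1/4}$ we construct graphs $J_0\subseteq J$ as in Lemma~\ref{lem:gadget}, where $J$ has $O(m)$ edges and $\Omega(m^\rho/y^d)$ copies of $H$, and $g=O(m/y)$. Rescaling $m$ by a constant and choosing $y^d=\Theta(m^\rho/T)$ then proves the theorem. To \emph{blow up} a node means to replace it by an independent set of nodes with the same neighborhood.

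\emph{Case 1: $H$ is bipartite.} Let $I$ be a maximum independent set. Then $|I|=\rho$ by K\H{o}nig's theorem, and its complement $C$ is a minimum vertex cover. If $C$ were completely joined to $I$, it would be independent and $H$ would be complete bipartite. So some $v\in C$ has $d$ neighbors in $I$, where $1\le d<\rho$.

Blow up these neighbors to size $\lceil m/y\rceil$ and the other nodes of $I$ to size $m$. Let $J_0$ be the star at $v$, which is $H$-free. Deleting its edges leaves a graph with a vertex cover of size $|C|-1$, which contains no copy of $H$.

\emph{Case 2: $H$ is not bipartite.} By duality, $\rho$ is the maximum of $\sum_vx_v$ over all $x\ge0$ with $x_u+x_v\le1$ on every edge. Fix an optimal $x$ with values in $\{0,\frac12,1\}$, which exists by \cite{NT}. Call a homomorphism $\psi\colon H\to H$ \emph{admissible} if every node $v$ with $x_v=0$ has at most one preimage. Its \emph{weight} $\sum_vx_{\psi(v)}$ is a multiple of $1/2$. The weight is at most $\rho$ because $x\circ\psi$ is feasible.

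The identity is admissible and has weight $\rho$. Among all such homomorphisms, choose $\psi$ whose image $F$ has the fewest edges. Then $F$ is connected and not bipartite. Blow up each node $v$ of $F$ to size $\lceil m^{x_v}\rceil$. The result has $O(m)$ edges and $\Omega(m^\rho)$ copies of $H$. Each edge of $F$ becomes a complete bipartite \emph{block}, which is $H$-free. Every copy of $H$ projects to an admissible homomorphism. By the minimality of $F$, deleting any one block therefore leaves only $O(m^{\rho-1/2})$ copies.

If some edge $uv$ of $F$ has $x_u+x_v<1$, its block has $O(\sqrt m)$ edges. We take this block as $J_0$ and set $d=1<\rho$. Otherwise $x=1/2$ on all of $F$, since $F$ is connected and has an odd cycle. Then $\rho=|V(H)|/2$. As $F$ has at least three nodes, one of them has $d\le|V(H)|/3<\rho$ preimages. Shrink its class by a factor of $y$, and let $J_0$ be an incident block. This block has $O(m/y)$ edges, and $\Omega(m^\rho/y^d)$ copies remain. In both subcases $J$ has $\Omega(m^{\rho-1/4})$ copies for our choice of $y$, so deleting $J_0$ destroys at least $9/10$ of them.
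\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKK} S.~Assadi, M.~Kapralov, S.~Khanna. A simple sublinear-time algorithm for counting arbitrary subgraphs via edge sampling. ITCS 2019.
\bibitem{BC} S.~K.~Bera, A.~Chakrabarti. Towards tighter space bounds for counting triangles and other substructures in graph streams. STACS 2017.
\bibitem{BOV} V.~Braverman, R.~Ostrovsky, D.~Vilenchik. How hard is counting triangles in the streaming model? ICALP 2013.
\bibitem{Chen} J.~Y.~Chen et al. Triangle and four cycle counting with predictions in graph streams. ICLR 2022.
\bibitem{FP} H.~Fichtenberger, P.~Peng. Approximately counting subgraphs in data streams. PODS 2022.
\bibitem{KKP} J.~Kallaugher, M.~Kapralov, E.~Price. The sketching complexity of graph and hypergraph counting. FOCS 2018.
\bibitem{KMPV} J.~Kallaugher, A.~McGregor, E.~Price, S.~Vorotnikova. The complexity of counting cycles in the adjacency list streaming model. PODS 2019.
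\bibitem{KP} J.~Kallaugher, E.~Price. A hybrid sampling scheme for triangle counting. SODA 2017.
\bibitem{KS} B.~Kalyanasundaram, G.~Schnitger. The probabilistic communication complexity of set intersection. SIAM J.\ Discrete Math.\ 5, 1992.
\bibitem{KMSS} D.~M.~Kane, K.~Mehlhorn, T.~Sauerwald, H.~Sun. Counting arbitrary subgraphs in data streams. ICALP 2012.
\bibitem{KR} S.~Kopparty, B.~Rossman. The homomorphism domination exponent. European J.\ Combin.\ 32, 2011.
\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, P.~Tur\'an. On a problem of K.~Zarankiewicz. Colloq.\ Math.\ 3, 1954.
\bibitem{KNR} I.~Kremer, N.~Nisan, D.~Ron. On randomized one-round communication complexity. Comput.\ Complexity 8, 1999.
\bibitem{LNP} S.~L\"uderssen, S.~Neumann, P.~Peng. Near-optimal four-cycle counting in graph streams. arXiv:2604.00828, 2026.
\bibitem{LNP2} S.~L\"uderssen, S.~Neumann, P.~Peng. Four-cycle counting in low-degeneracy graph streams. arXiv:2606.17732, 2026.
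\bibitem{MMPS} M.~Manjunath, K.~Mehlhorn, K.~Panagiotou, H.~Sun. Approximate counting of cycles in streams. ESA 2011.
\bibitem{MV} A.~McGregor, S.~Vorotnikova. Triangle and four cycle counting in the data stream model. PODS 2020.
\bibitem{NT} G.~L.~Nemhauser, L.~E.~Trotter. Properties of vertex packing and independence system polyhedra. Math.\ Programming 6, 1974.
\bibitem{Sze} B.~Szegedy. An information theoretic approach to Sidorenko's conjecture. arXiv:1406.6738, 2014.
\bibitem{Vor} S.~Vorotnikova. Improved 3-pass algorithm for counting 4-cycles in arbitrary order streaming. arXiv:2007.13466, 2020.
\end{thebibliography}

\end{document}
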